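\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dif}{\,\mathrm{d}}

\title{A First Moment Proof of the Bernstein--von Mises Theorem\\
for Diagonalizable Bilinear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{tabular}{l p{350pt}}
\hline \\[-.4em]
\textsc{Abstract:} &
The purpose of this note is to give a short proof of the Bernstein--von Mises
theorem of Cheng, Cialenco and Gong for the drift parameter of a parabolic SPDE
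with diagonal multiplicative noise. The original proof works path by path, and
relies on the strong consistency of the maximum likelihood estimator and on a
tail condition that couples the prior, the test function and the data. We
average over the data instead. Then neither ingredient is needed, and the
theorem reduces to one inequality for the product of two Gaussian densities.
In particular, the tail condition can be deleted from the statement. The same
computation proves the uniform version of the theorem, with an exponential
bound. We also deduce the asymptotic equivalence of the Bayesian and maximum
likelihood estimators.\\[.5em]
\textsc{Keywords:} & Bernstein--von Mises theorem, weighted total variation,
first moment method, Bayesian estimators, bilinear SPDE\\
\textsc{MSC2020:} & 60H15, 62F15, 62F12\\[.6em]
\hline
\end{tabular}}

\section{Introduction}

A Bernstein--von Mises theorem says that the posterior density, once centered
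and rescaled, approaches the standard normal density. For applications to
Bayesian estimators one wants the convergence to hold in $L^1$ with an
unbounded weight $f$, called the test function. Results of this kind were
proved for Markov processes in \cite{BKP}, and for parabolic stochastic partial
differential equations (SPDEs) with additive noise in \cite{PR,Bishwal}.
Cheng, Cialenco and Gong \cite{CCG} adapted the method of \cite{BKP} to SPDEs
with diagonal multiplicative noise, observed through their first $N$ Fourier
modes. Among later treatments of posterior normality, Miller \cite{Miller}
gives a concise pathwise proof by generalized dominated convergence, and Brunel
\cite{Brunel} handles log-concave posteriors by convex analysis. Both concern
the unweighted distance. For the weighted theorem of \cite{CCG} we know of no
proof other than the original one.

The aim of this note is to simplify the proof of that theorem,
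\cite[Theorem~4.4]{CCG}, which is the main result of their
paper.\footnote{Statement numbers refer to the arXiv version of \cite{CCG} dated
March 1, 2019.} The original argument first derives the strong consistency of
the maximum likelihood estimator (MLE) from Kolmogorov's strong law and a
summation lemma. It then cuts the error into four pieces, using two cutoffs and
an exceptional event, and controls the outermost piece by a hypothesis, called
(C2) \cite[Lemma~4.7]{CCG}. The decomposition is carried out a second time to
get uniformity in the parameter \cite[Theorem~4.8, Lemma~4.9]{CCG}.

The reason for (C2) is that, on a fixed path, one has to integrate the product
of the test function and a shifted prior, and integrability of each factor says
nothing about their product. Our observation is that \textit{the shift is a
Gaussian random variable}. After taking expectations, the integral of the
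product is bounded by a product of two integrals, one involving only the test
function and the other only the prior.

\medskip
\noindent This has the following consequences.
\begin{itemize}
\item[$\diamond$] The theorem follows from a single first moment estimate,
which uses only the law of the MLE for each fixed $N$. No consistency result,
law of large numbers or dominated convergence argument is required.
\item[$\diamond$] Condition (C2) is \textit{redundant}, and the prior has to be
continuous only at the true parameter.
\item[$\diamond$] The uniform version needs no second proof, and holds without
the pointwise growth bounds assumed in \cite{CCG}.
\end{itemize}
The tools themselves are classical. Estimating the remote part of a posterior
integral by Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma
is familiar from Schwartz's consistency theorem \cite{Schwartz}. Bounding the
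oscillation of the prior by a small constant plus a function that vanishes near
the true parameter is the usual approximate identity argument. The normalizing
constant is handled as in \cite{BKP,CCG}.

The note is arranged in the following way. Section~\ref{sec:setup} describes
the model, and Section~\ref{sec:MLE} computes the likelihood and the law of the
MLE. The theorem is stated and proved in Section~\ref{sec:BvM}, and nothing
after that proof is needed for it. Section~\ref{sec:est} applies the theorem to
Bayesian estimators. Appendix~\ref{app} comments on coefficients outside the
parabolic range.

\section{Preliminaries and the statistical model}\label{sec:setup}

We work in the setting of \cite[Section~2]{CCG}, with $\bR_+:=(0,\infty)$. Let
$A$ be a positive self-adjoint operator on a Hilbert space $H$, with an
orthonormal basis of eigenvectors $h_k$ and eigenvalues $0<\mu_k\to\infty$.
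Given independent standard Brownian motions $w_k$ and known constants
$\sigma,q_k\in\bR_+$, consider
\[
\dif u(t)+\theta Au(t)\dif t=\sigma\sum_{k\ge1}q_ku_k(t)h_k\dif w_k(t),
\qquad u_k(t):=(u(t),h_k)_H,
\]
where $u_k(0)\ne0$ for all $k$. The Fourier modes are geometric Brownian
motions,
\begin{equation}\label{eq:modes}
\dif u_k(t)=u_k(t)\big(-\theta\mu_k\dif t+\sigma q_k\dif w_k(t)\big).
\end{equation}
The parameter $\theta\in\bR_+$ is unknown and its true value is $\theta_0$. The
observation is the path $U_N=(u_1,\dots,u_N)$ on a fixed interval $[0,T]$. Put
\[
I_N:=\frac{T}{\sigma^2}\sum_{k=1}^N\frac{\mu_k^2}{q_k^2}.
\]
The equation is posed under the parabolicity condition \cite[(2.2)]{CCG}:
$2\theta_0-\sigma^2q_k^2/\mu_k\ge c_0>0$ for all large $k$. For such $k$ we have
$\mu_k^2/q_k^2\ge\sigma^2\mu_k/(2\theta_0)\to\infty$, and therefore
\begin{equation}\label{eq:growth}
I_N\ge N\quad\text{for all large }N.
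\end{equation}

\section{The Likelihood and its Maximizer}\label{sec:MLE}

By \eqref{eq:modes}, observing $u_k$ amounts to observing the drifted Brownian
motion $v_k(t):=\int_0^t\dif u_k/u_k=-\theta\mu_kt+\sigma q_kw_k(t)$. By the
Cameron--Martin formula the likelihood is, up to factors free of $\theta$,
\[
\exp\Big(-\frac{\theta}{\sigma^2}\sum_{k=1}^N\frac{\mu_k}{q_k^2}v_k(T)
-\frac{\theta^2I_N}{2}\Big)\ \propto\ e^{-I_N(\theta-\wh\theta_N)^2/2},
\qquad
\wh\theta_N:=-\frac1{\sigma^2I_N}\sum_{k=1}^N\frac{\mu_k}{q_k^2}v_k(T).
\]
Thus $I_N$ is the Fisher information and $\wh\theta_N$ maximizes the likelihood
over $\bR$. Under the true parameter,
\begin{equation}\label{eq:law}
\wh\theta_N-\theta_0=-\frac1{\sigma I_N}\sum_{k=1}^N\frac{\mu_k}{q_k}w_k(T)
\ \sim\ \mathcal N(0,1/I_N).
\end{equation}

\section{Bayesian Estimation}\label{sec:Bayes}

We write $\phi$ for the standard normal density, and integrals without limits
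are over $\bR$. A prior is a Borel function $\varrho:\bR_+\to[0,\infty)$, not
almost everywhere zero and possibly improper, extended by zero to $\bR$. The
posterior density $p_N$ of $\theta$ is proportional to
$\varrho(\theta)e^{-I_N(\theta-\wh\theta_N)^2/2}$. Hence the posterior density
of $\lambda=\sqrt{I_N}(\theta-\wh\theta_N)$ is
\begin{equation}\label{eq:post}
\wt p_N(\lambda)=
\frac{\varrho(\wh\theta_N+\lambda/\sqrt{I_N})\,\phi(\lambda)}
{\int\varrho(\wh\theta_N+s/\sqrt{I_N})\,\phi(s)\dif s}.
\end{equation}
As in \cite{CCG}, the posterior is understood to exist. This means that
\begin{equation}\label{eq:P}
\int\varrho(\theta)e^{-a\theta^2}\dif\theta<\infty\quad\text{for some }a>0.
\end{equation}
Indeed,
$\theta^2/4-\wh\theta_N^2/2\le(\theta-\wh\theta_N)^2/2\le\theta^2+\wh\theta_N^2$.
So if the denominator in \eqref{eq:post} is finite for a single $N$ and a single
path, then \eqref{eq:P} holds with $a=I_N$. Conversely, under \eqref{eq:P} it is
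finite on every path once $I_N\ge4a$. We consider only such $N$.

\subsection{The Bernstein--von Mises Theorem}\label{sec:BvM}

\begin{theorem}\label{thm:BvM}
Let $f\ge0$ be a Borel function on $\bR$ such that
\begin{equation}\label{eq:C1}
\int f(\lambda)e^{-\alpha\lambda^2/2}\dif\lambda<\infty
\quad\text{for some }\alpha\in(0,1),\tag{C1}
\end{equation}
and let $\Delta_N:=\int f(\lambda)\,|\wt p_N(\lambda)-\phi(\lambda)|\dif\lambda$.
\begin{itemize}
\item[(a)] If $\varrho$ is positive and continuous at $\theta_0$, then
$\Delta_N\to0$ almost surely.
\item[(b)] If $\varrho$ is positive and continuous at each point of a compact
set $B\subset\bR_+$, then for every $\varepsilon>0$ there is $c>0$ such that
\[
\sup_{\theta_0\in B}\bP(\Delta_N>\varepsilon)\le e^{-cI_N}
\quad\text{for all large }N.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) contains \cite[Theorem~4.4]{CCG}. That theorem assumes, in addition,
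that $\varrho$ is positive and continuous in a neighborhood of $\theta_0$, and
that for every $\delta>0$
\begin{equation}\label{eq:C2}
\int_{|\lambda|>\delta\sqrt{I_N}}f(\lambda)\,
\varrho\big(\wh\theta_N+\lambda/\sqrt{I_N}\big)\,\phi(\lambda)\dif\lambda\to0
\quad\text{almost surely}.\tag{C2}
\end{equation}
Part (b) contains \cite[Theorem~4.8]{CCG}, where the supremum is shown to tend
to zero when $\varrho$ is positive and continuous on $\bR_+$, and both $\varrho$
and $f$ are bounded by $c_1e^{c_2|x|^r}$ with $r\in(0,2)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:BvM}]
Put $F:=1+f$, which also satisfies \eqref{eq:C1}, and
$m:=\int F\phi\in[1,\infty)$. Let
\[
g(x):=\frac{\varrho(\theta_0+x)}{\varrho(\theta_0)},\qquad
X_N(\lambda):=\wh\theta_N-\theta_0+\frac{\lambda}{\sqrt{I_N}},\qquad
D_N:=\int F\,|g(X_N)-1|\,\phi\dif\lambda .
\]
By \eqref{eq:post}, $\wt p_N=g(X_N)\phi/Z_N$, where
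$Z_N:=\int g(X_N)\phi\dif\lambda$ satisfies $|Z_N-1|\le D_N$. Hence
\begin{equation}\label{eq:norm}
\Delta_N\le\frac1{Z_N}\int f\,\big(|g(X_N)-1|+|1-Z_N|\big)\,\phi\dif\lambda
\le2mD_N\qquad\text{whenever }D_N\le\tfrac12 .
\end{equation}

Fix $\varepsilon\in(0,1)$ and let $\eta:=\varepsilon/(4m^2)$. Choose $\delta>0$
with $|g-1|\le\eta$ on $[-\delta,\delta]$, and put
$h(x):=|g(x)-1|\mathbf 1_{\{|x|>\delta\}}$. Then
\begin{equation}\label{eq:split}
D_N\le m\eta+R_N,\qquad R_N:=\int F\,h(X_N)\,\phi\dif\lambda .
\end{equation}
By \eqref{eq:norm} and \eqref{eq:split}, $R_N\le m\eta$ implies
$\Delta_N\le\varepsilon$.

We now bound the mean of $R_N$. The quantity $\lambda^2+(y-\lambda)^2$ is at
least $\lambda^2$ and at least $y^2/2$, so it is at least
$\alpha\lambda^2+(1-\alpha)y^2/2$. With $\kappa:=(1-\alpha)/4$, this gives
\[
\phi(\lambda)\,\phi(y-\lambda)\le e^{-\alpha\lambda^2/2}\,e^{-\kappa y^2}.
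\]
By \eqref{eq:law}, $X_N(\lambda)$ has density
$x\mapsto\sqrt{I_N}\,\phi(\sqrt{I_N}x-\lambda)$. Tonelli's theorem therefore
yields
\begin{align}
\bE R_N&=\sqrt{I_N}\iint F(\lambda)h(x)\,\phi(\lambda)\,
\phi\big(\sqrt{I_N}x-\lambda\big)\dif x\dif\lambda\notag\\
&\le\sqrt{I_N}\,\Big(\int F(\lambda)e^{-\alpha\lambda^2/2}\dif\lambda\Big)
\Big(\int h(x)e^{-\kappa I_Nx^2}\dif x\Big).\label{eq:mean}
\end{align}
The first integral in \eqref{eq:mean} is finite by \eqref{eq:C1}. As $h$
vanishes on $[-\delta,\delta]$, the second one satisfies, for
$\kappa I_N\ge2a$,
\begin{equation}\label{eq:tail}
\int h(x)e^{-\kappa I_Nx^2}\dif x\le Je^{-(\kappa I_N-2a)\delta^2},
\qquad J:=\int\big(g(x)+1\big)e^{-2ax^2}\dif x,
\end{equation}
and $J<\infty$ by \eqref{eq:P}, because
$e^{-2ax^2}\le e^{2a\theta_0^2}e^{-a(\theta_0+x)^2}$. By Markov's inequality,
\[
\bP(\Delta_N>\varepsilon)\le\frac{\bE R_N}{m\eta}\le e^{-\kappa\delta^2I_N/2}
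\quad\text{for all large }N.
\]
This is summable by \eqref{eq:growth}, and the Borel--Cantelli lemma gives (a).
The estimate depends on $\theta_0$ only through $\delta$ and $J$. In case (b),
compactness gives $\min_B\varrho>0$, a common $\delta$, and a common bound on
$J$ for all $\theta_0\in B$. This proves (b).
\end{proof}

\begin{remark}
(i) Condition \eqref{eq:C2} holds automatically in case (a). Indeed,
$\bE R_N$ is summable over large $N$, so $R_N\to0$ almost surely. Since $\eta$ is
arbitrarily small, $D_N\to0$ almost surely. The integral in \eqref{eq:C2} is at
most $\varrho(\theta_0)\big(D_N+\int_{|\lambda|>\delta\sqrt{I_N}}f\phi\big)$.

(ii) One cannot allow $\alpha=1$ in Theorem~\ref{thm:BvM}. For
$f(\lambda)=e^{\lambda^2/2}/(1+\lambda^2)$ and $\varrho(\theta)=\theta$ we have
$\int f\phi<\infty$ and $\int f\wt p_N=\infty$, so $\Delta_N=\infty$ for all $N$.
\end{remark}

\subsection{Asymptotic Properties of the Bayesian Estimators}\label{sec:est}

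Two estimators are studied in \cite{CCG}. The first, $\wt\beta_N$, minimizes the
posterior mean of $\ell(\sqrt{I_N}(\theta-\beta))$, and the second,
$\wh\beta_N$, that of $\ell(\theta-\beta)$. Both are minimizers over
$\beta\in\bR_+$ of
\[
r_N(\beta):=\int\ell_N\big(\sqrt{I_N}(\theta-\beta)\big)\,p_N(\theta)\dif\theta,
\]
with $\ell_N=\ell$ in the first case, and $\ell_N=a_N\ell(\cdot/\sqrt{I_N})$,
$a_N>0$, in the second. With these choices the next result contains
\cite[Theorems~4.10 and~4.14]{CCG}. Its proof is the subsequence argument used
for the latter theorem, shortened by Fatou's lemma.

\begin{theorem}\label{thm:est}
Let each $\ell_N(x)$ be a non-decreasing function of $|x|$, with
$0\le\ell_N\le f$ for some $f$ satisfying \eqref{eq:C1}. Assume that
$\ell_N\to\wt\ell$ pointwise, and that
$\psi(y):=\int\wt\ell(\lambda-y)\phi(\lambda)\dif\lambda>\psi(0)$ for all
$y\neq0$. Let $\beta_N$ be an estimator minimizing $r_N$ over $\bR_+$, and put
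$Y_N:=\sqrt{I_N}(\beta_N-\wh\theta_N)$.
\begin{itemize}
\item[(a)] For $\varrho$ as in Theorem~\ref{thm:BvM}(a), $Y_N\to0$ and
$r_N(\beta_N)\to\psi(0)$ almost surely. In particular, $\beta_N\to\theta_0$
almost surely, and $\sqrt{I_N}(\beta_N-\theta_0)\to\mathcal N(0,1)$ in law.
\item[(b)] For $\varrho$ and $B$ as in Theorem~\ref{thm:BvM}(b),
$\sup_{\theta_0\in B}\bP(|Y_N|>\varepsilon)\to0$ for every $\varepsilon>0$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with a deterministic claim. Suppose that, along some sequence
$N\to\infty$, probability densities $\pi_N$ and real numbers $y_N$ satisfy
$\int(1+f)|\pi_N-\phi|\to0$ and
\begin{equation}\label{eq:comp}
\int\ell_N(\lambda-y_N)\pi_N(\lambda)\dif\lambda
\le\int\ell_N(\lambda)\pi_N(\lambda)\dif\lambda .
\end{equation}
Then $y_N\to0$, and both sides of \eqref{eq:comp} tend to $\psi(0)$.

The right side differs from $\int\ell_N\phi$ by at most $\int f|\pi_N-\phi|$, so
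it tends to $\psi(0)$ by dominated convergence. Every subsequence has a further
subsequence along which $y_N\to y\in[-\infty,\infty]$ and $\pi_N\to\phi$ almost
everywhere. Set $\wt\ell(\pm\infty)=\psi(\pm\infty):=\sup\wt\ell$, and note that
$\psi(\pm\infty)\ge\psi(1)>\psi(0)$. If $0\le t<|\lambda-y|$, then eventually
$\ell_N(\lambda-y_N)\ge\ell_N(t)$, and $\ell_N(t)\to\wt\ell(t)$. A monotone
function has at most countably many jumps, so
$\liminf\ell_N(\lambda-y_N)\ge\wt\ell(\lambda-y)$ for almost every $\lambda$. By
Fatou's lemma, the lower limit of the left side of \eqref{eq:comp} is at least
$\psi(y)$. Hence $\psi(y)\le\psi(0)$, so $y=0$, and the claim follows.

Theorem~\ref{thm:BvM} applies to $\Delta_N':=\int(1+f)|\wt p_N-\phi|$. If
$\Delta'_N<1/2$, then $\wh\theta_N>0$, for otherwise $\wt p_N$ would vanish on
$(-\infty,0)$. In that case $r_N(\beta_N)\le r_N(\wh\theta_N)$, which is
\eqref{eq:comp} with $\pi_N=\wt p_N$ and $y_N=Y_N$. The claim now gives the
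first assertion of (a). The second follows from \eqref{eq:law} and the summable
bound $\bP(|\wh\theta_N-\theta_0|>\varepsilon)\le2e^{-\varepsilon^2I_N/2}$.

Arguing by contradiction, the claim also provides $N_1$ and $\gamma\in(0,1/2)$,
depending only on $\varepsilon$, $f$ and $(\ell_N)$, such that $N\ge N_1$ and
$\Delta'_N\le\gamma$ imply $|Y_N|\le\varepsilon$. Thus (b) follows from
Theorem~\ref{thm:BvM}(b).
\end{proof}

\appendix
\section{Discussion of the parabolicity condition}\label{app}

The system \eqref{eq:modes} makes sense without the parabolicity condition, and
one may wish to read \cite[Theorem~4.4]{CCG} as assuming only that
$I_N\to\infty$. Part (b) of Theorem~\ref{thm:BvM} is then unchanged, but the
bound $e^{-cI_N}$ need not be summable. Under hypothesis \eqref{eq:C2} of that
theorem, part (a) still follows from \eqref{eq:norm} and \eqref{eq:split}, since
$R_N\to0$ almost surely for the following reason.

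By \eqref{eq:law}, the centered Gaussian sequence $\wh\theta_N-\theta_0$ has
covariance $\min(1/I_N,1/I_M)$. It has the law of a Brownian motion sampled at
the times $1/I_N$, so it tends to zero almost surely. Once
$|\wh\theta_N-\theta_0|\le\delta/2$, the inequality $|X_N(\lambda)|>\delta$
implies $|\lambda|\ge\sqrt{I_N}|X_N(\lambda)|/2$. Treating the two terms of
$F=f+1$ separately, we get
\[
R_N\le\int_{|\lambda|>\delta\sqrt{I_N}/2}f\,\big(g(X_N)+1\big)\,\phi\dif\lambda
+\sqrt{I_N}\int h(x)e^{-I_Nx^2/8}\dif x .
\]
The first term tends to zero by \eqref{eq:C2} and \eqref{eq:C1}, and the second
by \eqref{eq:tail} with $1/8$ in place of $\kappa$.

\end{document}
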